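# The Exact Hardness Barrier of Synthesizing Elementary Net Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transition system (TS) can be synthesized into an elementary net system exactly if it has the state separation property (SSP) and the event state separation property (ESSP). Their conjunction is called feasibility. Rosenke and Tredup proved all three problems NP-complete for linear TSs with at most three occurrences per event, and for TSs with at most two occurrences per event and in- and out-degree at most two. They conjectured that ESSP and feasibility are tractable for linear TSs with at most two occurrences per event. We prove this conjecture, characterize the feasible inputs by forbidden patterns, and decide all three problems in time $O(n\log n)$. More generally, with two occurrences per event, the problems are in P for out-degree one, and in RP for in-degree one and for all trees. Hence, unless NP = RP, no bound in their hardness theorem can be lowered. The results for degree one and for trees follow from two single-exponential fixed-parameter algorithms for arbitrary TSs. Under the (randomized) exponential time hypothesis, their exponents are optimal up to a constant factor.

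## 1 Introduction

Synthesis of elementary net systems (ENS) starts from a transition system (TS) $A$ and looks for a net whose reachability graph is isomorphic to $A$. The candidates for its places are the regions of $A$. Such a net exists, and $A$ is called *feasible*, exactly if two conditions hold [3]. The *state separation property* (SSP) requires that regions tell all states apart. The *event state separation property* (ESSP) requires that regions disable each event wherever $A$ does not allow it.

All three decision problems are NP-complete [2, 8]. Rosenke and Tredup [12] (see also [18, 19]) studied *$k$-fold* TSs, in which each event labels at most $k$ edges. They proved that hardness persists for linear 3-fold TSs, and for 2-fold TSs with in- and out-degree at most two. For linear 2-fold TSs, they decided the SSP in cubic time and conjectured that ESSP and feasibility are polynomial, too. Later work treats other types of nets [16] and parameters of the sought net [17]. To our knowledge, the conjecture has remained open.

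We prove it and extend tractability well beyond linear inputs. Writing $r_e$ for the number of edges labeled $e$, we use two parameters.

**Hub number.** A *hub* is a state incident with at least three edges, or an event with $r_e\ge3$. The number of hubs is $h(A)$.

**Excess.** Let $c(A)$ be the number of edges minus the number of states plus one, that is, the number of independent undirected cycles. The excess is
$$\kappa(A)=c(A)+\sum_e\max(0,r_e-2).$$

We solve all three problems deterministically in time $3^{h(A)}|A|^{O(1)}$, and by a randomized algorithm in time $2^{\kappa(A)}|A|^{O(1)}$. A 2-fold tree has excess zero, however much it branches. These algorithms give the following classification, summarized in Figure 1.

**Theorem 1.** *Let $k,p,q\ge1$. For $k$-fold TSs whose states have at most $p$ predecessors and at most $q$ successors, each of SSP, ESSP and feasibility is*

1. *in P if $k=1$, or if $k=2$ and $q=1$,*
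2. *in RP if $k=2$ and $p=1$,*
3. *NP-complete in all other cases.*

*For linear 2-fold TSs with $n$ edges, all three are decidable in deterministic time $O(n\log n)$.*

The case $k=1$ is trivial, and item 3 is the theorem of [12].

| input | $k=1$ | $k=2$ | $k\ge3$ |
|---|---|---|---|
| linear | P | $\mathbf{O(n\log n)}$ | NPC |
| $q=1$ | P | **P** | NPC |
| $p=1,\ q\ge2$ | P | **RP** | NPC |
| $p,q\ge2$ | P | NPC | NPC |

*Figure 1. The complexity of SSP, ESSP and feasibility. Bold entries are proved here.*

Section 2 fixes notation. Section 3 treats the hub number and thereby settles the conjecture. Section 4 gives the characterization and the fast algorithm for linear TSs. Section 5 treats the excess, and Section 6 gives the lower bounds. One technical proof is deferred to Section 8.

## 2 Preliminaries

A TS $A$ is a finite directed graph on states $S$, with an initial state $s_0$ and edges $s\xrightarrow{e}s'$ labeled by events $e\in E$. We call $s$ a *source* and $s'$ a *target* of $e$. As in [12], TSs are deterministic and have no loops, parallel edges or unused events, and all states are reachable from $s_0$. The number of edges is $|A|$. A TS is *linear* if it is a single path
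$$s_0\xrightarrow{e_1}s_1\xrightarrow{e_2}\cdots\xrightarrow{e_n}s_n.$$
An event is *unique* if $r_e=1$ and *double* if $r_e=2$.

A *region* is a map $R:S\to\{0,1\}$ such that $R(s')-R(s)$ has the same value $sig_R(e)$ on all edges $s\xrightarrow{e}s'$ with the same label $e$. Its complement $1-R$ is a region, too.

An *SSP atom* is a pair of distinct states $(s,s')$. It is solved by $R$ if $R(s)=1$ and $R(s')=0$. An *ESSP atom* is a pair $(e,s)$ where $s$ is not a source of $e$. It is solved by $R$ if $sig_R(e)=-1$ and $R(s)=0$. The TS has the (E)SSP if all its (E)SSP atoms are solvable. Any set of regions solving all atoms provides the places of a synthesized net [3].

We use two results on factors. Let $H$ be a multigraph with degree function $d$, where loops count twice, and let $g\le f$ be integer functions on its nodes. A *$(g,f)$-factor* is an edge set in which every node $v$ has degree between $g(v)$ and $f(v)$. In polynomial time, one can find a factor or determine that none exists [7].

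**Lovász's theorem** ([10]; see also [1]). *$H$ has a $(g,f)$-factor if and only if all disjoint node sets $X,Y$ satisfy*
$$\Delta(X,Y):=\sum_{v\in X}f(v)+\sum_{v\in Y}\bigl(d(v)-g(v)\bigr)-d(X,Y)-\operatorname{odd}(X,Y)\ \ge\ 0.$$
*Here $d(X,Y)$ counts the edges between $X$ and $Y$. The number $\operatorname{odd}(X,Y)$ counts the odd components of $H-(X\cup Y)$, where a component $C$ is odd if $g=f$ on $C$ and $\sum_{v\in C}f(v)+d(C,Y)$ is odd.*

## 3 The Tractability of Inputs with Few Hubs

**Theorem 2.** *SSP, ESSP and feasibility are decidable in deterministic time $3^{h(A)}|A|^{O(1)}$. Regions for all solvable atoms can be found within the same bound.*

We take the values of the states as variables. Once the hubs are fixed, every variable occurs at most twice in the region equations. Such a system is a bidirected flow problem in the sense of Edmonds and Johnson [7]. We spell out the standard translation into a factor problem, because Section 8 needs its details.

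A *literal* of a 0/1 variable $x$ is $x$ or $1-x$. A *counting system* consists of equations that each prescribe an integer *demand* for a sum of literals, where every variable has at most two occurrences in total. Its graph $H$ has the following parts.

**Equation nodes.** Every equation is a node, with $g=f$ equal to its demand.

**Sink.** There is one node $\rho$ with $g(\rho)=0$ and $f(\rho)$ larger than the number of edges. A variable with one occurrence is an edge from its equation to $\rho$.

**Direct edges.** A variable occurring in two equal literals is an edge between the respective equations, possibly a loop.

**Inverters.** A variable occurring in two complementary literals is a path of length two between the respective equations. Its middle node, an *inverter*, has $g=f=1$.

Select the edge belonging to a literal exactly if the literal has value 1. This turns solutions into $(g,f)$-factors, and every factor arises in this way. Hence counting systems are solvable in polynomial time.

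*Proof of Theorem 2.* Introduce a variable $x_s$ for every state. An atom *pins* some of them. For $(s,s')$, we set $x_s=1$ and $x_{s'}=0$. For $(e,s)$, we set the sources of $e$ to 1, and we set the targets of $e$ and the state $s$ to 0.

Enumerate the values of all hub states and the signatures of all hub events. There are at most $3^{h(A)}$ choices. Discard a choice if some state receives contradictory values.

A unique event imposes no condition on a region. A double event with edges $u\to v$ and $u'\to v'$ imposes
$$x_v+(1-x_u)+(1-x_{v'})+x_{u'}=2. \tag{1}$$
A hub event with chosen signature $\sigma$ imposes $x_v+(1-x_u)=1+\sigma$ for each of its edges $u\to v$.

Substitute the fixed values and move them into the demands. Every remaining variable has at most one occurrence per incident edge, and so at most two in total. We obtain a counting system whose solutions are exactly the regions that solve the atom and agree with the choice. There are $O(|A|^2)$ atoms, so the bound follows. ∎

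Suppose every state has at most one successor. By reachability, $A$ is a path, possibly with one further edge from its last state to an earlier one. If $A$ is also 2-fold, then $h(A)\le1$. This proves item 1 of Theorem 1 and the conjecture of [12].

## 4 The Structure of Linear 2-ESSP and Linear 2-Feasibility

In this section, $A=s_0\xrightarrow{e_1}\cdots\xrightarrow{e_n}s_n$ is 2-fold, and $e_0,e_{n+1}$ are dummy symbols outside $E$. A *run* of a set $U\subseteq E$ is a maximal nonempty interval of positions $i$ with $e_i\in U$. We use two results of [12], of which the first is restated in terms of runs.

- **(F1)** $A$ has the SSP if and only if every nonempty set of double events has at least two runs.
- **(F2)** A linear TS with the ESSP has the SSP.

An *obstruction* for an ESSP atom $(e,s_j)$ is a nonempty set $W\not\ni e$ of double events such that $W\cup\{e\}$ has at most $r_e$ runs, and one of them, $[a,b]$, has one of the following forms.

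**Type I.** We have $a\le j\le b$, and the positions $a,\dots,j$ carry every event of $W$ exactly once and do not carry $e$.

**Type II.** We have $a\le j+1\le b$, and the positions $j+1,\dots,b$ carry every event of $W$ exactly once and carry $e$ twice.

For example, the word $xyxey$ has the SSP, but $\{x,y\}$ is an obstruction of type I for $(e,s_2)$. In $xeyezxy$, the same set is an obstruction of type II for $(e,s_0)$.

**Theorem 3.** *For a linear 2-fold TS $A$, the following are equivalent: $A$ is feasible; $A$ has the ESSP; $A$ has the SSP and no atom has an obstruction. These properties and the SSP are decidable in time $O(n\log n)$.*

We first show that obstructions are the only reason for an unsolvable atom once the SSP holds. Then we search for the obstructions of all atoms at once.

**Lemma 4.** *An atom with an obstruction is unsolvable.*

*Proof.* Suppose $R$ solves $(e,s_j)$, and put $\sigma=\sum_{w\in W}sig_R(w)$. The signatures along an interval $[i,i']$ sum to $R(s_{i'})-R(s_{i-1})$. As $R(s_j)=0$, their sum is at most 0 on $[a,j]$ and at least 0 on $[j+1,b]$. On the remaining positions of $W\cup\{e\}$, which form at most $r_e-1$ runs, the sum has absolute value at most $r_e-1$.

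For type I, this gives $\sigma\le0$ and $\sigma-r_e\ge-(r_e-1)$. For type II, it gives $\sigma-2\ge0$ and $\sigma\le1$. Both are contradictions. ∎

**Lemma 5.** *If $A$ has the SSP, every unsolvable ESSP atom has an obstruction.*

The proof applies Lovász's theorem to the graph of Section 3 and is given in Section 8.

Call an integer function of $(i,j)\in\{1,\dots,n\}^2$ *local* if its value is determined by $O(1)$ comparisons of $i$ or $j$ with constants. The next lemma is the usual segment tree sweep [4].

**Lemma 6.** *The minimum of a sum of $O(n)$ local functions over a union of $O(n)$ axis-parallel query rectangles can be computed in time $O(n\log n)$.*

*Proof.* A local function is a weighted sum of $O(1)$ indicators of rectangles. Sweep over $i$ and keep a balanced binary tree whose leaves are the values of $j$. Each rectangle is inserted and deleted once, and its $j$-interval is assigned to $O(\log n)$ nodes.

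A node stores the total weight and the number of query intervals assigned to it. It also stores two minima of the weight accumulated on a path from itself down to a leaf. One ranges over all leaves below it. The other ranges over the leaves covered by a query interval assigned within its subtree. Both follow in constant time from the data of the node and its children. So an update costs $O(\log n)$, and the root holds the minimum for the current $i$. ∎

*Proof of Theorem 3.* The equivalences follow from (F2) and Lemmas 4 and 5.

For the algorithm, let $V=V(i,j)$ be the set of events at the positions $i,\dots,j$. Let $\beta(U)$ count the indices $\ell\in\{0,\dots,n\}$ for which exactly one of $e_\ell,e_{\ell+1}$ lies in $U$. This is twice the number of runs of $U$. Let $u$ count the unique events in $V$, and let $z$ count the events that occur twice in $[i,j]$. With brackets denoting truth values, put
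$$c_0=\beta(V)+9u+9[i>j],$$
$$c_1=c_0+9z+9[e_{i-1}\in V],\qquad c_2=c_0+9z+9[e_{j+1}\in V].$$
For a fixed event, the number of its occurrences in $[i,j]$ is local. Moreover, $[e_{i-1}\in V]=\sum_\ell[i=\ell][e_{\ell-1}\in V]$, and $[e_{j+1}\in V]$ and $[i>j]$ split in the same way. Hence $c_0,c_1,c_2$ are sums of $O(n)$ local functions.

*SSP.* By (F1), it fails exactly if $c_0\le2$ somewhere.

*Type I.* For each event $e$, the function $\theta_e=2r_e-\beta(V\cup\{e\})+\beta(V)$ is local, with values in $\{0,\dots,8\}$. The set $V$ is an obstruction of type I for an atom $(e,s_j)$, with $a=i$, exactly if
$$e\notin V\cup\{e_{i-1},e_{j+1}\}\quad\text{and}\quad c_1\le\theta_e.$$
For fixed $e$ and $\theta$, the points that satisfy the first condition and $\theta_e=\theta$ form $O(1)$ rectangles. One application of Lemma 6 for each of the nine values of $\theta$ therefore suffices.

*Type II.* The set $V\setminus\{e\}$ is an obstruction of type II for an atom $(e,s_{i-1})$, with $b=j$, exactly if $e$ occurs twice in $[i+1,j]$ and $c_2\le13$. Indeed, $z\ge1$ there, so the inequality says that $z=1$, $u=0$, $e_{j+1}\notin V$ and $\beta(V)\le4$. The set $V\setminus\{e\}$ is nonempty by the SSP. There is one query rectangle per double event, and Lemma 6 applies again. ∎

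## 5 The Tractability of Trees and Inputs with Small Excess

**Theorem 7.** *SSP, ESSP and feasibility are decidable by a randomized algorithm in time $2^{\kappa(A)}|A|^{O(1)}$ and polynomial space. It rejects every negative instance. With probability at least $1/2$, it accepts a positive instance and outputs regions solving all required atoms.*

At a branching state, a variable of Section 3 can occur three or more times, so we need a different method. We describe regions by vectors over $\mathbb F_2$. If only one condition per event is kept, a generating polynomial of all solutions turns out to be a determinant. We then enforce each of the at most $\kappa(A)+2$ remaining conditions by a differential operator.

Fix a spanning tree of the undirected graph underlying $A$. For $x\in\mathbb F_2^E$, let $\pi_s(x)$ be the sum of $x_e$ over the labels $e$ on the tree path from $s_0$ to $s$, counted with multiplicity. Number the sources of $e$ as $u_{e,1},\dots,u_{e,r_e}$, and define the linear forms
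$$m_{e,i}=\pi_{u_{e,1}}+\pi_{u_{e,i}}\qquad(2\le i\le r_e).$$

**Lemma 8.** *A vector $x$ equals $sig_R \bmod 2$ for some region $R$ if and only if*

1. *$\pi_s(x)+\pi_{s'}(x)=x_e$ for every non-tree edge $s\xrightarrow{e}s'$, and*
2. *$x_e\,m_{e,i}(x)=0$ for all $e$ and all $2\le i\le r_e$.*

*The regions belonging to $x$ are then $s\mapsto\pi_s(x)$ and its complement.*

*Proof.* If $x$ comes from $R$, then $R(s)\equiv R(s_0)+\pi_s(x) \pmod 2$. This gives condition 1 and the last statement. If $x_e=1$, then $R$ is constant on the sources of $e$, which gives condition 2.

Conversely, put $R(s)=\pi_s(x)$. The equation in condition 1 holds on tree edges by definition. So an $e$-edge changes the value of $R$ exactly if $x_e=1$. In that case, condition 2 says that all $e$-edges start at the same value. Thus $R$ is a region. ∎

Put $m_e=m_{e,2}$ if $r_e\ge2$, and $m_e=0$ otherwise. Let $M$ be the $E\times E$ matrix with rows $m_e$, and let
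$$Z=\{x\in\mathbb F_2^E : x_e\,m_e(x)=0\text{ for all }e\}.$$
Take a field $K$ of characteristic two with $4|E|\le|K|<8|E|$, and indeterminates $y_e$ for $e\in E$. Reading exponents as the integers 0 and 1, define
$$\Psi_x=\prod_e y_e^{x_e}(1+y_e)^{m_e(x)}\quad(x\in Z),$$
$$B=\operatorname{diag}(1+y_e)+\operatorname{diag}(y_e)\,M,\qquad D=\det B.$$
Note that $D(0)=1$.

**Lemma 9.** $D=\sum_{x\in Z}\Psi_x$.

*Proof.* Consider
$$1+(Bx)_e=1+(1+y_e)x_e+y_e\,m_e(x).$$
For $(x_e,m_e(x))=(0,0),(1,0),(0,1),(1,1)$, its values are $1,\ y_e,\ 1+y_e,\ 0$. Hence
$$\sum_{x\in Z}\Psi_x=\sum_{x\in\mathbb F_2^E}\ \prod_e\bigl(1+(Bx)_e\bigr).$$
Expand the product as a polynomial in $x$, which has degree at most $|E|$. A monomial that misses a variable sums to zero in characteristic two. The only other monomial is $\prod_e x_e$. It sums to one, and its coefficient is the permanent of $B$. In characteristic two, this equals $D$. ∎

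Now fix an atom. We express every condition that $Z$ ignores by a *filter*, an affine form $\varphi(x)$ over $K$ that is nonzero at $x\in\mathbb F_2^E$ exactly if the condition holds.

**Cycle filters.** For each non-tree edge $s\xrightarrow{e}s'$, take $1+\pi_s+\pi_{s'}+x_e$.

**Occurrence filters.** Fix $\omega\in K\setminus\{0,1\}$. For each $e$ and $3\le i\le r_e$, take $1+(1+\omega)x_e+\omega\,m_{e,i}$. This vanishes exactly if $x_e=m_{e,i}(x)=1$.

**Atom filters.** For an atom $(s,s')$, take $\pi_s+\pi_{s'}$. For an atom $(e,s)$, take the two forms $x_e$ and $\pi_s+\pi_{u_{e,1}}$.

Call these filters $\varphi_1,\dots,\varphi_t$, so that $t\le\kappa(A)+2$. Call $x\in Z$ a *solution* if no filter vanishes at $x$. By Lemma 8, the atom is solvable exactly if a solution exists. Put
$$F=\sum_{x\in Z}\varphi_1(x)\cdots\varphi_t(x)\,\Psi_x\ \in K[y].$$

**Lemma 10.** *The atom is solvable if and only if $F\ne0$.*

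*Proof.* Only solutions contribute to $F$. If there is one, choose a solution $x$ with inclusion-minimal support. The monomial $y^x=\prod_e y_e^{x_e}$ occurs in $\Psi_x$. For any other solution $x'$, all monomials of $\Psi_{x'}$ are divisible by $y^{x'}$, which does not divide $y^x$. Hence $y^x$ does not cancel. ∎

**Lemma 11.** *Given $\hat y\in K^E$ with $D(\hat y)\ne0$, the value $F(\hat y)$ can be computed in time $2^t|A|^{O(1)}$ and polynomial space.*

*Proof.* We work in the ring $K[y][1/D]$. It contains the entries of $B^{-1}$ and is closed under the derivatives $\partial_e=\partial/\partial y_e$.

For $x\in Z$, the factor of $\Psi_x$ that belongs to $e$ is $1$, $y_e$ or $1+y_e$. In these three cases, $(Bx)_e$ is $0$, $1+y_e$ or $y_e$, respectively. Therefore
$$y_e(1+y_e)\,\partial_e\Psi_x=(Bx)_e\,\Psi_x. \tag{2}$$
Write $\varphi_j(x)=\gamma_j+w_jx$ with $\gamma_j\in K$ and a row vector $w_j\in K^E$. Define
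$$\xi_{j,e}=(w_jB^{-1})_e\;y_e(1+y_e),\qquad L_j=\gamma_j+\sum_e\xi_{j,e}\,\partial_e.$$
By (2), we have $L_j\Psi_x=(\gamma_j+w_jB^{-1}Bx)\Psi_x=\varphi_j(x)\Psi_x$. The operators are $K$-linear, so Lemma 9 gives
$$F=L_1L_2\cdots L_t\,D. \tag{3}$$

To evaluate (3), take new indeterminates $\varepsilon_1,\dots,\varepsilon_t$ and define vectors of power series by
$$\eta_0=\hat y,\qquad \eta_j=\eta_{j-1}+\varepsilon_j\,\xi_j(\eta_{j-1}),$$
where $\xi_j=(\xi_{j,e})_e$. Every $\eta_j$ has constant term $\hat y$, so every $G\in K[y][1/D]$ can be evaluated at it. First-order Taylor expansion gives
$$(1+\gamma_j\varepsilon_j)\,G(\eta_j)\equiv G(\eta_{j-1})+\varepsilon_j\,(L_jG)(\eta_{j-1})\pmod{\varepsilon_j^2}.$$
The vector $\eta_{j-1}$ involves only $\varepsilon_1,\dots,\varepsilon_{j-1}$. Apply the congruence for $j=t,\dots,1$ with $G=L_{j+1}\cdots L_tD$. It follows that $F(\hat y)$ is the coefficient of $\varepsilon_1\cdots\varepsilon_t$ in
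$$\Theta=D(\eta_t)\prod_{j=1}^t(1+\gamma_j\varepsilon_j).$$

For $J\subseteq\{1,\dots,t\}$, obtain $\Theta_J(\tau)$ by setting $\varepsilon_j=\tau$ for $j\in J$ and $\varepsilon_j=0$ otherwise. Sum the coefficients of $\tau^t$ in all $\Theta_J$. A monomial of $\Theta$ of degree $t$ with $i$ distinct variables is counted $2^{t-i}$ times. So only $\varepsilon_1\cdots\varepsilon_t$ survives, and the sum is $F(\hat y)$.

Each $\Theta_J$ is needed only in $K[\tau]/(\tau^{t+1})$. There, it takes $t$ matrix inversions and one determinant. All these matrices are congruent to the invertible matrix $B(\hat y)$ modulo $\tau$, so Gaussian elimination always finds a unit as pivot. Hence each of the $2^t$ summands takes polynomial time. ∎

*Proof of Theorem 7.* Choose $\hat y\in K^E$ uniformly at random, and accept the atom if $D(\hat y)\ne0$ and $F(\hat y)\ne0$. An unsolvable atom is never accepted. For a solvable atom, $DF$ is a nonzero polynomial of degree at most $2|E|$. By the Schwartz–Zippel lemma [14], the atom is accepted with probability at least $1/2$.

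To find a region, note that setting $y_e=0$ removes exactly the terms of $F$ with $x_e=1$. The proof of Lemma 10 applies to the remaining terms, and $D$ keeps its constant term 1. So the same test decides whether some solution vanishes on a given set of events.

Go through the events, and permanently set $y_e=0$ whenever a solution remains. A solution that remains at the end has $x_e=1$ for every event that was kept, since otherwise that event would have been removed. This determines $x$. Lemma 8 yields a region, which we verify directly.

There are polynomially many tests in total. Repeating each $O(\log|A|)$ times makes all of them correct with probability at least $1/2$. ∎

If every state has at most one predecessor, then $A$ has at most $|S|$ edges. If $A$ is also 2-fold, then $\kappa(A)\le1$. This proves item 2 and completes the proof of Theorem 1.

Several tools used here are known. Lemma 9 uses the summation argument of the Chevalley–Warning theorem. Determinant sums in characteristic two were developed as an algorithmic tool by Björklund [5], and the extraction of the coefficient of $\varepsilon_1\cdots\varepsilon_t$ is the ranked inclusion–exclusion of [6]. Derivatives with respect to generic coefficients in characteristic two appear, for another purpose, in [11]. The excess is an analogue of the deficiency of CNF formulas [15].

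## 6 The Hardness of Improving the Exponents

The (randomized) exponential time hypothesis, ETH, implies that 3-SAT with $m$ clauses has no (randomized) algorithm running in time $2^{o(m)}$ [9].

**Theorem 12.** *Under the (randomized) ETH, none of SSP, ESSP and feasibility has a (randomized) algorithm running in time $2^{o(h(A)+\kappa(A))}|A|^{O(1)}$. This holds for linear 3-fold TSs, and for 2-fold TSs with in- and out-degree at most two.*

The proof is a size analysis of the gadgets of [12], with one change to avoid a polynomial blow-up for the SSP.

*Proof.* Since $h(A)+\kappa(A)=O(|A|)$, reductions of linear size suffice. The standard reduction of 3-SAT to monotone one-in-three 3-SAT replaces each variable and each clause by a constant number of clauses [13].

To make every variable occur exactly three times, first take three copies of each clause. Then replace the $\ell$ occurrences of a variable, where $3\mid\ell$, by new variables $v_1,\dots,v_\ell$. With $v_{\ell+1}=v_1$ and fresh auxiliary variables, add the clauses
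$$\{v_i,a_i,b_i\},\quad\{v_{i+1},a_i,b_i\},\quad\{c_{\lceil i/3\rceil},a_i,b_i\}\qquad(1\le i\le\ell).$$
They force all $v_i$ to be equal and allow both values. The resulting cubic monotone formula has $O(m)$ clauses.

From such a formula, Sections 4 and 6 of [12] construct one TS in each of the two classes, both with $O(m)$ edges. They are feasible if the formula has a one-in-three model. Otherwise, a designated ESSP atom is unsolvable. This proves the claim for ESSP and feasibility.

Given a linear 3-fold TS $A$ and an atom $(e,s)$, Section 5 of [12] constructs a union $U^e_s$ whose joining is a linear 3-fold TS with $O(|A|)$ edges. This TS has the SSP if $A$ has the ESSP, and only if $(e,s)$ is solvable in $A$. We apply the construction to the designated atom alone, rather than to all atoms. This settles linear 3-SSP. Finally, Section 7 of [12] turns a linear 3-fold TS into an SSP-equivalent TS of the second class, again of linear size. ∎

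## 7 Conclusion

The cases left open in [12] are polynomial, and even solvable in time $O(n\log n)$. Unless NP = RP, hardness for 2-fold TSs requires both forward and backward branching. It also requires that the number of branching states and the number of independent cycles both exceed $O(\log|A|)$.

Our algorithm for trees and for in-degree one is randomized, and we have not been able to derandomize it. A deterministic polynomial-time identity test for the polynomial (3) with $t\le3$ would replace RP by P in Theorem 1.

## 8 Auxiliary Proofs

### Proof of Lemma 5

Let $A$ have the SSP, let $(e,s_j)$ be unsolvable, and put $r=r_e$. The state $s_j$ is not a target of $e$. Otherwise, a region separating the endpoints of that edge would solve the atom. By (F1), no event occurs at two consecutive positions. Hence the atom pins $2r+1$ distinct states.

For every double event other than $e$, take equation (1), with $u\to v$ as the earlier edge, and substitute the pinned values. This counting system is unsolvable. Let $H$ be its graph. We identify the equation nodes with their events.

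**Owners.** Give each position $i\in\{0,\dots,n+1\}$ an *owner*. This is $e_i$ if $e_i$ is double or equals $e$, and it is $\rho$ otherwise. The state $s_i$ has two *ends*, which belong to the owners of the positions $i$ and $i+1$. The ends owned by an equation node correspond to its four literals.

A *pin* is an end of a pinned state that is not owned by $e$. There are $2(2r+1)-2r=2r+2$ pins.

For a set $U$ of owners, let $\beta(U)$ count the states with exactly one end owned by $U$. This number does not change when $U$ is complemented. If $\rho\notin U$, it is twice the number of runs of $U$.

**A violating pair.** Lovász's theorem gives $X,Y$ with $\Delta(X,Y)\le-1$. By choosing $f(\rho)$ large enough, we ensure $\rho\notin X$. We may also assume $\rho\notin Y$. Indeed, removing $\rho$ from $Y$ decreases the total of the first three terms of $\Delta$ by the degree of $\rho$ in $H-X$, and it destroys at most that many odd components.

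At an equation node, a pin is *true* or *false* according to the value of its literal. Let $w(v)$ be the number of true pins minus the number of false pins at $v$, with $w=0$ at inverters. Then
$$2f(v)=2g(v)=d(v)-w(v)\qquad(v\ne\rho).$$
Call a pin at a node of $X\cup Y$ *good* if it is true at $X$ or false at $Y$, and *bad* otherwise. Let $n_{\rm bad}$ count the bad pins, and let $n_{\rm in}$ count the edges inside $X$ or inside $Y$. For a component $C$ of $H-(X\cup Y)$, let $\partial(C)$ be the number of edges leaving $C$ plus the number of pins owned by nodes of $C$. We have
$$2\Delta(X,Y)=\sum_{v\in X\cup Y}d(v)-2d(X,Y)-\sum_{v\in X}w(v)+\sum_{v\in Y}w(v)-2\operatorname{odd}(X,Y).$$
The first two terms equal $2n_{\rm in}$ plus the number of edges leaving components. The next two equal the number of bad pins minus the number of good pins. This is $2n_{\rm bad}-(2r+2)$ plus the number of pins in components. So $\Delta(X,Y)\le-1$ becomes
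$$2n_{\rm in}+2n_{\rm bad}+\sum_C\bigl(\partial(C)-2[C\text{ is odd}]\bigr)\le2r. \tag{4}$$

**Equality in (4).** Let $C^\circ$ be the set of owners in $C$. A state with exactly one end owned by $C^\circ$ yields a pin in $C$ or an edge leaving $C$. Thus $\partial(C)\ge\beta(C^\circ)$. There are three kinds of components.

- The component $C_\rho$ of the sink is not odd. Let $U$ be the set of owners outside it, so that $e\in U$. If $r=1$, then $U$ has at least one run. If $r=2$, it has at least two by (F1). Hence $C_\rho$ contributes at least $\beta(U)\ge2r$.
- Any other component with an equation node has $\partial(C)\ge4$ by (F1), and it contributes at least 2.
- Any remaining component is a single inverter. It contributes 0 if it is odd, which means that its two neighbors are both in $X$ or both in $Y$. Otherwise, it contributes 2.

So (4) holds with equality, and there are no components of the second kind. Let $W$ be the set of equation nodes in $X\cup Y$. We obtain four facts.

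- **(a)** $U=W\cup\{e\}$, and this set has exactly $r$ runs.
- **(b)** All pins at $W$ are good.
- **(c)** A direct edge between nodes of $W$ joins $X$ to $Y$. Two nodes of $W$ joined through an inverter are both in $X$ or both in $Y$. For an inverter in $X\cup Y$, this follows from $n_{\rm in}=0$. Any other such inverter is an odd component.
- **(d)** Some end of $s_j$ is owned by $W$, and so $W\ne\emptyset$. Otherwise, both ends would be pins in $C_\rho$, which would give $\partial(C_\rho)\ge\beta(U)+2$.

**Signs.** Consider a position $i$ with $e_i\in W$. Let $\lambda(i)=1$ if it is the earlier occurrence of $e_i$, and $\lambda(i)=-1$ otherwise. Let $\mu(i)=1$ if $e_i\in X$, and $\mu(i)=-1$ otherwise. Put $\chi(i)=\lambda(i)\mu(i)$. Then every event of $W$ has one positive and one negative position. Give the positions of $e$ the sign $\chi=1$.

In (1), a position with $\lambda(i)=1$ contributes the literals $x_{s_i}$ and $1-x_{s_{i-1}}$. A position with $\lambda(i)=-1$ contributes their complements. For $e_i\in W$, fact (b) therefore says
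$$\chi(i)=2x_{s_i}-1\ \text{ if $s_i$ is pinned},\qquad \chi(i)=1-2x_{s_{i-1}}\ \text{ if $s_{i-1}$ is pinned}. \tag{5}$$

We claim that $\chi(i)=\chi(i+1)$ whenever $i\ne j$ and both positions lie in a run of $U$. If one of them carries $e$, this follows from (5), because sources of $e$ are pinned to 1 and targets to 0. Otherwise, $s_i$ is not pinned. If $\lambda(i)\ne\lambda(i+1)$, its two literals are equal. It is then a direct edge, and (c) gives $\mu(i)\ne\mu(i+1)$. If $\lambda(i)=\lambda(i+1)$, it yields an inverter, and (c) gives $\mu(i)=\mu(i+1)$. This proves the claim.

By (d), some run $[a,b]$ of $U$ contains $j$ or $j+1$. Since $s_j$ is pinned to 0, the claim and (5) show that all positions in $[a,j]$ are negative and all positions in $[j+1,b]$ are positive. The second run, which exists only if $r=2$, has constant sign.

If the second run is absent or positive, then $[a,j]$ consists of all negative positions, and $W$ is an obstruction of type I. If it is negative, then $[j+1,b]$ consists of all positive positions, including both occurrences of $e$, and $W$ is an obstruction of type II. ∎

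## References

1. J. Akiyama, M. Kano. *Factors and Factorizations of Graphs.* Lecture Notes in Mathematics 2031, Springer, 2011.
2. E. Badouel, L. Bernardinello, P. Darondeau. The synthesis problem for elementary net systems is NP-complete. *Theoret. Comput. Sci.* 186, 1997.
3. E. Badouel, L. Bernardinello, P. Darondeau. *Petri Net Synthesis.* Springer, 2015.
4. J. L. Bentley. Algorithms for Klee's rectangle problems. Notes, Carnegie Mellon University, 1977.
5. A. Björklund. Determinant sums for undirected Hamiltonicity. *SIAM J. Comput.* 43, 2014.
6. A. Björklund, T. Husfeldt, P. Kaski, M. Koivisto. Fourier meets Möbius: fast subset convolution. *STOC*, 2007.
7. J. Edmonds, E. L. Johnson. Matching: a well-solved class of integer linear programs. In *Combinatorial Structures and Their Applications*, 1970.
8. K. Hiraishi. Some complexity results on transition systems and elementary net systems. *Theoret. Comput. Sci.* 135, 1994.
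9. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
10. L. Lovász. Subgraphs with prescribed valencies. *J. Combin. Theory* 8, 1970.
11. S. A. Papadakis, V. Petrotou. The characteristic 2 anisotropicity of simplicial spheres. arXiv:2012.09815, 2020.
12. C. Rosenke, R. Tredup. The hardness of synthesizing elementary net systems from highly restricted inputs. arXiv:1711.00220, 2017.
13. T. J. Schaefer. The complexity of satisfiability problems. *STOC*, 1978.
14. J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. *J. ACM* 27, 1980.
15. S. Szeider. Minimal unsatisfiable formulas with bounded clause-variable difference are fixed-parameter tractable. *J. Comput. Syst. Sci.* 69, 2004.
16. R. Tredup. The complexity of synthesizing nop-equipped Boolean nets from g-bounded inputs. arXiv:1911.05834, 2019.
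17. R. Tredup, E. Erofeev. On the parameterized complexity of synthesizing Boolean Petri nets with restricted dependency. arXiv:2009.08871, 2020.
18. R. Tredup, C. Rosenke. Narrowing down the hardness barrier of synthesizing elementary net systems. *CONCUR*, 2018.
19. R. Tredup, C. Rosenke, K. Wolf. Elementary net synthesis remains NP-complete even for extremely simple inputs. *Petri Nets*, 2018.
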